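\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim~\theclaim]}{\end{proof}}
\setlist[enumerate]{label=\textup{(\roman*)}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\ti}{\tau_{\mathrm{iso}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\Cr}{C_{\mathrm r}}
\newcommand{\Cb}{C_{\mathrm b}}

\title{Non-isomorphic spanning trees for every minimum degree up to $n/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
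Yan and Zhang proved that, for fixed $d\ge3$ and $n$ large in terms of $d$, the graph $K_{d,n-d}$ uniquely minimizes the number of non-isomorphic spanning trees among connected $n$-vertex graphs of minimum degree at least $d$. We treat the whole range $3\le d\le n/2$, assuming only that $n$ exceeds an absolute constant. For odd $n$, the conclusion holds for every such $d$. For even $n$, it holds precisely when $d=n/2$ or $d$ is at most a threshold $n/2-(\kappa+o(1))\sqrt n$, where $\kappa\approx0.419$. In the remaining window, $K_{n/2,n/2}$ is asymptotically optimal.
\end{abstract}

\maketitle

\section{Introduction}

The enumeration of trees up to isomorphism has a long history. Write $\ti(G)$ for the number of isomorphism classes, or \emph{types}, of spanning trees of a graph $G$, and $r_n$ for the number of rooted trees of order $n$. Otter~\cite{otter} proved that
\begin{equation}\label{eq:otter}
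 \ti(K_n)\sim C\alpha^nn^{-5/2},\qquad r_n\sim\Cr\alpha^nn^{-3/2},
\end{equation}
where $\alpha=2.9557\ldots$, $C=0.53494\ldots$ and $\Cr=0.43992\ldots$. The spanning trees of $K_{d,n-d}$ are the trees with colour classes of sizes $d$ and $n-d$. Johnson and Nochumson~\cite{johnson} bounded their number. In the balanced case, Pippenger~\cite{pippenger} proved that, for even $n$,
\begin{equation}\label{eq:pip}
 \tau_n^*:=\ti(K_{n/2,n/2})\sim\Cb\alpha^nn^{-3},\qquad
 \Cb=C\theta\sqrt{2/\pi}=0.599\ldots,\quad\theta=1.40499\ldots.
\end{equation}

Several recent papers ask how many types are forced by degree conditions. Lee~\cite{lee} showed that connected almost regular graphs of large degree have exponentially many. For connected $d$-regular graphs, Wang~\cite{wang} obtained $(\alpha-o_d(1))^n$ types under a spectral assumption, and Beke~\cite{beke} removed that assumption. Minimum degree alone forces far fewer, since $\ti(K_{d,n-d})=\Theta_d(n^{d-1})$. Bitonti, Michel and Scott~\cite{bitonti} proved the lower bound $n^{\Omega(d)}$ for large $d$ and $n$ large in terms of $d$, and conjectured $\Omega_d(n^{d-1})$.

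Yan and Zhang~\cite{yz} proved an exact form of this conjecture. Say that $K_{d,n-d}$ is \emph{the unique minimizer} if every connected $n$-vertex graph $G\not\cong K_{d,n-d}$ with $\delta(G)\ge d$ has $\ti(G)>\ti(K_{d,n-d})$. Their Theorem~1.1 states that this holds for each fixed $d\ge3$ and all sufficiently large $n$. Their proof loses factors depending on $d$ and recovers them by letting $n$ grow. The question, however, makes sense whenever $K_{d,n-d}$ has minimum degree $d$, that is, for all $d\le n/2$. We answer it throughout this range. Put
\[
 \kappa:=\theta^{-1}\sqrt{(\log2)/2}\approx0.419.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and $3\le d\le n/2$.
\begin{enumerate}
\item If $n$ is odd, then $K_{d,n-d}$ is the unique minimizer.
\item If $n$ is even, there is an integer $d_n=n/2-(\kappa+o(1))\sqrt n$ such that $K_{d,n-d}$ is the unique minimizer if and only if $d\le d_n$ or $d=n/2$. For $d_n<d<n/2$, the minimum of $\ti(G)$ over connected $n$-vertex graphs with $\delta(G)\ge d$ lies between $(1-n^{-2})\tau_n^*$ and $\tau_n^*$.
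\end{enumerate}
\end{theorem}

In particular, the theorem of Yan and Zhang holds as soon as $n\ge\max\{n_0,2d+\sqrt{2d}\}$. The exceptional window arises because a typical balanced tree has two colourings with $n/2$ black vertices. Hence $K_{n/2,n/2}$ has only about half as many types as $K_{n/2-1,n/2+1}$. We do not identify the exact minimizers inside the window, and we do not compute $n_0$.

For sublinear $d$, the central step is a stability theorem that allows $n/d$ to grow arbitrarily slowly.

\begin{theorem}[Stability]\label{thm:stability}
Let $d\to\infty$ and $d=o(n)$. If $G$ is a connected $n$-vertex graph with $\delta(G)\ge d$ and $\ti(G)\le e^{o(d)}\ti(K_{d,n-d})$, then $G$ has a vertex cover of size $(1+o(1))d$.
\end{theorem}

We use the theorem of~\cite{yz} for bounded $d$, and two of its tools, stated in Section~\ref{sec:tools}. Counting through DFS trees, cores and branch profiles also comes from that paper. Reattaching leaves to change the degree sequence is the method of~\cite{bitonti}, and reading choices along marked paths appears in~\cite{wang,yz,beke}.

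\medskip
\noindent\textbf{Organization.}
After an outline in Section~\ref{sec:overview}, we count trees with given colour classes in Section~\ref{sec:tools}. Section~\ref{sec:stability} shows that a graph with few types is close to $K_{d,n-d}$, and Section~\ref{sec:extremal} treats such graphs exactly. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

\medskip
\noindent\textbf{Terminology used in this paper.}
Asymptotic statements refer to sequences of graphs or parameters, and error terms are uniform over the vertices concerned. ``Almost all'' means a proportion $1-o(1)$. Logarithms are natural, and $\lambda:=n/d$.

A \emph{fringe subtree} of a rooted tree consists of a vertex and all its descendants. In a depth-first search (DFS) tree of $G$, every edge of $G$ joins a vertex to one of its ancestors. An \emph{$S$-rooted forest} is a forest containing $S$ with exactly one vertex of $S$ in each component. Its \emph{branches} are the rooted trees left when $S$ is deleted. Its \emph{profile} is the multiset of pairs (attachment vertex, rooted type) over the branches \emph{with at least two vertices}.

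Let $\cT(a,m)$ be the set of trees of order $m$ properly coloured black and white with $a$ black vertices, up to colour-preserving isomorphism. Put $t(a,m)=|\cT(a,m)|$. Then
\[
 \ti(K_{a,m-a})=t(a,m)\quad(a<m/2),\qquad 2\tau_m^*=t(m/2,m)+r_{m/2}.
\]
A \emph{slot} in $T\in\cT(a,m)$ consists of a path $pyz$, with $p$ black and $\deg y=2$, together with the other neighbours of $z$. These must be leaves, and their number must lie in $[m/a,2m/a]$. We call $p$ the \emph{anchor} and the rest of the slot its \emph{body}.

\section{Proof overview}\label{sec:overview}

We consider a sequence of counterexamples, and may assume that $d\to\infty$ and $d/n\to\gamma\in[0,1/2]$.

When $\gamma=0$, we have $t(d,n)=(\omega+o(1))^d\lambda^{d-1}$ for a constant $\omega$. We compare $G$ with $K_{d,n-d}$ at increasing levels of precision. Counting up to a factor $\lambda^{o(d)}$ produces about $d$ vertices of almost full degree, which we call hubs. Counting up to $e^{o(d)}$ then shows that the edges missing the hubs can be covered by $o(d)$ vertices. This is Theorem~\ref{thm:stability}.

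When $0<\gamma<1/2$, either $G$ is close to $K_{d,n-d}$, or we can almost tile $G$ with trees whose colour classes are more balanced. The latter gives exponentially more types. When $\gamma=1/2$, polynomial and constant factors matter. A graph far from both a bipartite structure and two disjoint cliques contains almost every rooted tree. A graph close to two cliques has at least $1.28\alpha^nn^{-3}$ types for odd $n$, just above the bipartite count of at most $1.2\alpha^nn^{-3}$.

One embedding lemma then gives the exact comparison for all $\gamma$. A typical tree has many slots, and these can accommodate the atypical vertices of $G$. Thus a near-extremal graph contains almost every tree with suitable class sizes. It remains to compare the numbers $t(a,n)$ for $a$ near $d$.

\section{Counting tools}\label{sec:tools}

\subsection{Independent choices and DFS trees}

We begin with the two tools of Yan and Zhang.

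\begin{lemma}[{\cite[Lemma~3.5]{yz}}]\label{lem:sum}
If $A_1,\dots,A_m$ are finite subsets of a real vector space, each of affine dimension at least $r\ge1$, then $|A_1+\dots+A_m|\ge\binom{m+r}r$.
\end{lemma}

\begin{lemma}[{\cite[Proposition~3.6]{yz}}]\label{lem:path}
There is an absolute $c>0$ such that every connected $n$-vertex graph $G$ with $\delta(G)\ge3$ and a path of order $L$ has $\ti(G)\ge n^{-2}\exp(cL^{1/4})$.
\end{lemma}

The first of these gives an exponential bound that is unaffected by pendant trees.

\begin{lemma}\label{lem:decorated}
Let $Q$ be a connected rooted graph with $\delta(Q)\ge2h\ge2$, and glue a fixed rooted tree to each vertex. The spanning trees of the resulting graph have at least $2^h$ rooted types.
\end{lemma}

\begin{proof}
Take a DFS tree of $Q$ from its root, and let $L$ be the set of vertices whose fringe subtree has order at most $h$. A minimal fringe subtree of order greater than $h$ shows that $|L|\ge h$. Each $v\in L$ has at most $h-1$ neighbours in $L$. It therefore has $h+1$ neighbours outside $L$, and these are ancestors of $v$.

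Keep the tree outside $L$, and attach each $v\in L$, with its glued tree, to any of these ancestors. Record the number of vertices at each depth. The possible contributions of $v$ are distinct shifts of a nonzero finitely supported vector, so they are linearly independent. Lemma~\ref{lem:sum} gives at least $\binom{2h}h\ge2^h$ records.
\end{proof}

\subsection{Trees with a small colour class}

Put $\phi(z)=e^z-1$. Let $\xi_0$ be the maximum of $ze^{-\phi(z)}$ over $z>0$, attained at $z_0$, and put $\omega=e/\xi_0$. Our lower bound allows an additional forest, as needed for stability.

\begin{lemma}\label{lem:hubs}
Let $s\to\infty$ and $\mu=n/s\to\infty$. Let $G$ have order $n$, and let $S$ be a set of $s$ vertices of degree $n-o(n)$. Let $\cF$ be a family of $S$-rooted forests in $G$ with distinct profiles, each of order $o(n)$ uniformly. Suppose that each of them contains every vertex with fewer than $s/3$ neighbours in $S$. Then
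\[
 \ti(G)\ge(\omega-o(1))^s\mu^{s-1}|\cF|.
\]
\end{lemma}

\begin{proof}
Fix $D\ge3$ and a small $\eps>0$. A \emph{core} is a tree with labelled black class $S$ and unlabelled white vertices of degrees between $2$ and $D$. The exponential generating function of black-rooted cores satisfies $T=xe^{\phi_D(T)}$, where $\phi_D(z)=\sum_{i=1}^{D-1}z^i/i!$. By the standard estimate for such equations \cite[Theorem~VI.6]{fs}, there are $s!(\xi_D+o(1))^{-s}$ cores, where $\xi_D=\max_{z>0}ze^{-\phi_D(z)}$. Note that $\xi_D\to\xi_0$ as $D\to\infty$.

Choose $F\in\cF$ and a core. Any $D$ vertices of $S$ have $n-o(n)$ common neighbours, so the fewer than $s$ white vertices can be embedded outside $F$. Let $N=n-o(n)$ be the number of unused vertices. Choose integers $x_v\ge\eps\mu$ for $v\in S$, with sum $N$. There are at least $((1-2\eps)e-o(1))^s\mu^{s-1}$ choices.

By Hall's theorem, the unused vertices can be attached as leaves, $x_v$ of them at each $v$. Indeed, let $\emptyset\ne S'\subseteq S$. If $|S\setminus S'|<s/3$, every unused vertex has a neighbour in $S'$. Otherwise $\sum_{v\in S'}x_v\le N-\eps n/3$, while $S'$ has $N-o(n)$ unused neighbours.

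In the resulting tree, the vertices of $S$ have degree at least $\eps\mu$, and at most $2|F|/(\eps\mu)=o(s)$ other vertices do. So there are at most $s!e^{o(s)}$ ways to locate the labelled set $S$ in a given type. After that, the core is the smallest subtree containing $S$. The branches outside it give the profile, hence $F$, and hence $(x_v)$. Now let $D\to\infty$ and $\eps\to0$.
\end{proof}

Let $A(x,y)$ and $B(x,y)$ count coloured trees with a black and a white root respectively, where $x$ marks black and $y$ marks white vertices. Decomposing at the root gives
\begin{equation}\label{eq:polya}
 A=x\exp\sum_{k\ge1}\frac{B(x^k,y^k)}k,\qquad
 B=y\exp\sum_{k\ge1}\frac{A(x^k,y^k)}k.
\end{equation}

\begin{proposition}\label{prop:sparse}
There is an absolute $\eps>0$ such that the following hold when $a\to\infty$ and $\mu=m/a\to\infty$.
\begin{enumerate}
\item $t(a,m)=(\omega+o(1))^a\mu^{a-1}$.
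\item Almost all trees in $\cT(a,m)$ have at least $\eps a$ disjoint slots.
\item In almost all trees in $\cT(a,m)$, the black vertices adjacent to a leaf form at least $0.999a$ orbits under automorphisms.
\item $t(a,m-1)\ge t(a,m)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The lower bound in (i) is Lemma~\ref{lem:hubs} for $K_{a,m-a}$. For the upper bound, fix $\xi\in(0,z_0)$ and give black and white vertices the weights $x=\xi/\mu$ and $y=1-1/\mu$. Consider a black-rooted tree with $i$ black vertices. Deleting its childless white vertices leaves one of at most $16^i$ rooted trees. Hence, for $k\ge2$,
\[
 A(x^k,y^k)\le\sum_{i\ge1}\Bigl(\frac{16x^k}{1-y^k}\Bigr)^i=O(x^{k-1}),
 \qquad B(x^k,y^k)-y^k=O(x^{k-1}).
\]
Let $A_j$ be the total weight of black-rooted trees of height at most $2j+1$. Then $A_0=x/(1-y)=\xi$. As long as $A_j\le z_0$, decomposition at the root gives
\begin{equation}\label{eq:rec}
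 A_{j+1}\le\xi e^{\phi(A_j)+o(1)},
\end{equation}
uniformly in $j$. If $\xi<\xi_0$, induction gives $A_j\le z_0$ for all $j$. The trees whose root has no leaf child then have total weight at most $xe^{\phi(z_0)+o(1)}=O(1/\mu)$.

Root each $T\in\cT(a,m)$ at a black vertex and delete the leaf children of the root. This map is injective, and each image has weight at least $x^ay^m=(\xi/e+o(1))^a\mu^{-a}$. Thus $t(a,m)\le(e/\xi+o(1))^a\mu^{a-1}$, which proves (i).

For (ii), call a black-rooted tree \emph{special} if it consists of one slot anchored at the root and any number of leaves at the root. The special trees have total weight
\[
 \frac{x^2y}{1-y}\sum_{\mu\le i\le2\mu}y^i=(e^{-1}-e^{-2}+o(1))\xi^2>\xi^2/5.
\]
Halve the weight of a tree once for each special fringe subtree; such subtrees are disjoint. With these weights we may subtract $\xi^2/10$ from the right side of~\eqref{eq:rec}, so the induction works for some fixed $\xi>\xi_0$. At most $2^{\eps a}(e/\xi+o(1))^a\mu^{a-1}$ trees therefore lack $\eps a$ disjoint slots. This is $o(t(a,m))$ for small $\eps$.

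For (iii), root $T$ at a central vertex, which every colour-preserving automorphism fixes. Order the children so that siblings with isomorphic fringe subtrees are consecutive and identically ordered. Record the coloured plane tree left after deleting the white leaves; it has fewer than $2a$ vertices. For each of its vertices, record whether it repeats the previous sibling and whether it lost any leaves. There are $e^{O(a)}$ such records. To recover $T$, it remains to give one positive leaf count for each orbit mentioned in (iii), and these counts have sum at most $m$. So at most $e^{O(a)}\binom m{\lfloor0.999a\rfloor}=e^{O(a)}\mu^{0.999a}=o(t(a,m))$ trees violate (iii).

Finally, root $T$ in one of these orbits and delete one leaf at the root. This is an injection into the at most $a\,t(a,m-1)$ black-rooted trees of order $m-1$ with $a$ black vertices. Thus (iii) implies (iv).
\end{proof}

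\subsection{Trees with two large colour classes}

Near $a=n/2$, consecutive values of $t(a,n)$ differ by a factor of only $1+\Theta(1/n)$. We therefore need a second-order expansion. Its leading term at $a=n/2$ is Pippenger's theorem.

\begin{proposition}\label{prop:dense}
The following hold uniformly for $a/n$ in a compact subset of $(0,1)$.
\begin{enumerate}
\item There are analytic functions $h,g_0,g_1$ on $(0,1)$, symmetric about $1/2$, with $h''<0<g_0$, such that
\[
 t(a,n)=n^{-3}e^{nh(a/n)}\bigl(g_0(a/n)+g_1(a/n)/n+O(n^{-2})\bigr).
\]
\item For every black-rooted tree $Q$ there is $\eps>0$ such that all but $e^{-\eps n}t(a,n)$ trees in $\cT(a,n)$ have at least $\eps n$ fringe copies of $Q$ for every choice of black root.
\end{enumerate}
Moreover, $t(a,n)=O(e^{nh(1/4)})$ for all $a\le n/4$.
\end{proposition}

\begin{proof}
Write~\eqref{eq:polya} as $A=Xe^B$ and $B=Ye^A$, where $X$ and $Y$ contain the terms with $k\ge2$. Then $A=F(x,y,A):=X\exp(Ye^A)$, and $F_A=AB$ along the solution. Put $x=ze^s$ and $y=z$. For real $s$, let $\rho(s)=e^{-\psi(s)}$ be the radius of convergence in $z$.

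Since $A_z(1-AB)=F_z>0$, we have $AB<1$ for $0<z<\rho(s)$. Counting stars gives $A\ge x/(1-y)$ and $B\ge y/(1-x)$. Hence $A$ and $B$ are finite at $z=\rho(s)$, and $x,y<1$ there. Call this point $(x_s,y_s)$. The points $(x_s^k,y_s^k)$ with $k\ge2$ lie strictly inside the domain of convergence, so $X$ and $Y$ are analytic beyond the closed polydisc determined by $(x_s,y_s)$. Pringsheim's theorem and the implicit function theorem now force $AB=1$ at $(x_s,y_s)$. At every other point of that polydisc we have $|AB|<1$, because $A$ contains the monomials $x$, $xy$ and $x^2y$. So $A$ and $B$ continue analytically at those points.

At $(x_s,y_s)$ we have $F_A=1$ and $F_z,F_{AA}>0$. The usual square-root representation \cite[Section~2.2]{drmota} gives $A=f-g\sqrt{1-z/\rho(s)}$ locally, with $f,g,\rho$ analytic and $g>0$ at the real singular point. The same holds for $B$. A coloured tree has one more vertex orbit than edge orbits, so unrooted coloured trees are counted by $U=A+B-AB$. Differentiation gives $U_z=A(\log X)_z+B(\log Y)_z$. Singularity analysis \cite[Chapter~VI]{fs} therefore yields
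\begin{equation}\label{eq:quasi}
 \sum_at(a,n)e^{sa}=n^{-5/2}e^{n\psi(s)}\bigl(c_0(s)+c_1(s)/n+O(n^{-2})\bigr)
\end{equation}
uniformly in a complex neighbourhood of any compact real interval. Here $c_0,c_1$ are analytic and $c_0>0$ on the real line. For $\operatorname{Im}s\in[-\pi,\pi]$ bounded away from zero, the sum is exponentially smaller than at $\operatorname{Re}s$.

We next check that $\psi''>0$. The function $\Phi(p,q,w)=\log F(e^p,e^q,e^w)-w$ is a linear function plus a positive combination of exponentials of linear forms. These forms include $q$, $p+q$ and $q+w$, so the Hessian of $\Phi$ is positive definite. Along the curve $(s-\psi(s),-\psi(s),\log A(x_s,y_s))$ we have $\Phi=\Phi_w=0$. Differentiating $\Phi=0$ twice gives $(\Phi_p+\Phi_q)\psi''>0$, and $\Phi_p+\Phi_q>0$. Also $0<\psi(s)-\max(s,0)\le\log\alpha$, so $\psi'$ maps $\mathbb R$ onto $(0,1)$.

Choose $s$ with $\psi'(s)=a/n$, and extract $t(a,n)$ from~\eqref{eq:quasi} by Fourier inversion on the segment $s+i[-\pi,\pi]$. Laplace's method gives (i), with $h(\psi'(s))=\psi(s)-s\psi'(s)$ and $h''=-1/\psi''$. The symmetry follows from $t(a,n)=t(n-a,n)$. The last assertion of the proposition follows from~\eqref{eq:quasi} at the negative $s$ with $\psi'(s)=1/4$.

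For (ii), halve the weight of a black-rooted tree once for each fringe copy of $Q$. Let $A_j$ be the total weight of such trees of height less than $2j$, and let $w_Q$ be the monomial of $Q$. Then $A_0=0$ and $A_{j+1}\le F(x,y,A_j)$. For $j\ge|Q|$, we may subtract $w_Q/2$ from this bound. Put $A^*=A(x_s,y_s)$. At $(x_s,y_s)$, the first $|Q|$ iterates of $F$ from $0$ are less than $A^*$, and $F(x,y,A^*)-w_Q/2<A^*$. These inequalities persist at $(1+\sigma)(x_s,y_s)$ for some $\sigma>0$, locally uniformly in $s$. So $A_j\le A^*$ there for all $j$. The number of exceptional trees is thus $O(2^{\eps n}(1+\sigma)^{-n}e^{nh(a/n)})$, which proves (ii).
\end{proof}

\begin{corollary}\label{cor:ratio}
For $a/n$ bounded away from zero there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:ratio}
 1+\frac cn\le\frac{t(a+1,n)}{t(a,n)}\le\frac1c\qquad\text{whenever }a+1\le n/2.
\end{equation}
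If $a=n/2-u\sqrt n$ with $u$ bounded, then
\begin{equation}\label{eq:gauss}
 t(a,n)=(2+o(1))\Cb e^{-2\theta^2u^2}\alpha^nn^{-3}.
\end{equation}
\end{corollary}

\begin{proof}
The function $nh+\log(g_0+g_1/n)$ is symmetric about $1/2$ and has second derivative $-\Theta(n)$. This gives~\eqref{eq:ratio}. By~\eqref{eq:pip}, $h(1/2)=\log\alpha$ and $g_0(1/2)=2\Cb$. Summing $t(a,n)$ over $a$ and using~\eqref{eq:otter}, we get $2C=2\Cb\sqrt{2\pi/|h''(1/2)|}$. So $h''(1/2)=-4\theta^2$, and~\eqref{eq:gauss} follows.
\end{proof}

For $d$ close to $n/2$ we also need some facts about uncoloured rooted trees. Much sharper degree and height estimates are known, but these weak ones have short proofs.

\begin{lemma}\label{lem:rooted}
There are at most $\alpha^{k-1}$ rooted trees of order $k$ with a marked vertex. For some absolute $\eps>0$, almost all rooted trees of order $n$ have maximum degree at most $\log^2n$, height at most $n^{2/3}$, and at least $\eps n$ fringe copies of the four-vertex path rooted at an end.
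\end{lemma}

\begin{proof}
Put $\rho=1/\alpha\in(1/3,1/2)$, $R(z)=\sum r_kz^k$ and $f_k=r_k\rho^k$. Recall that $R(\rho)=1$. Trees with a marked vertex at depth $j$ are counted by $R^{j+1}$. If there are $u_k\alpha^k$ marked trees of order $k$, then $u_k=f_k+\sum_{j<k}f_ju_{k-j}$. So $u_k\le\rho$ follows by induction from
\[
 f_k\le\rho\sum_{j\ge k}f_j.
\]
This holds for $k=1$. For $k\ge2$, adding either a new root or a leaf at the root shows that $r_{k+1}\ge2r_k$. Hence $\sum_{j\ge k}f_j\ge f_k/(1-2\rho)\ge f_k/\rho$.

The sum of $2^{\deg(\mathrm{root})}\rho^{|T|}$ over rooted trees equals $\rho\exp\sum_i2^iR(\rho^i)/i$, which is finite. Cutting off a fringe subtree and using the first assertion, we see that $O(2^{-k}\alpha^n)$ trees have a vertex with at least $k$ children. The number of trees of height at least $k$ is at most $R(z)^kz^{-n}$ for $0<z\le\rho$. With $z=\rho(1-1/n)$ this is $O(\alpha^ne^{-\Omega(k/\sqrt n)})$, by~\eqref{eq:otter}. The statement about paths follows from Proposition~\ref{prop:dense} by colouring the root black.
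\end{proof}

\section{Stability}\label{sec:stability}

This section proves Theorem~\ref{thm:stability} and its counterpart for linear $d$. We state two propositions first. One finds the hubs in the sublinear case, and the other finds a large sparse set in the linear case.

\begin{proposition}\label{prop:findhubs}
Under the hypotheses of Theorem~\ref{thm:stability}, there is a set $S$ of $(1+o(1))d$ vertices, each of degree $n-o(n)$.
\end{proposition}

\begin{proposition}\label{prop:densestab}
Let $d\le n/2$ and $d/n\to\gamma>0$. Let $G$ be a connected $n$-vertex graph with $\delta(G)\ge d$ and $\ti(G)\le\ti(K_{d,n-d})$. If $\gamma=1/2$ and $n$ is even, assume also that $\ti(G)\le\tau_n^*$. Then, along a subsequence, some set of $(1-\gamma-o(1))n$ vertices spans $o(n^2)$ edges.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:findhubs}}

By Proposition~\ref{prop:sparse}(i),
\begin{equation}\label{eq:crude}
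 \ti(G)\le\lambda^{(1+o(1))d}.
\end{equation}
Fix a small $\eps>0$. It suffices to find at most $(1+2\eps)d$ vertices whose degrees sum to at least $(1-9\eps)dn$. We can then let $\eps\to0$ slowly and discard $o(d)$ of these vertices. By passing to subsequences, we may assume that $\log n=o(d)$ or $d=O(\log n)$.

\subsubsection{Case 1: $\log n=o(d)$}
In this case we can afford to mark the ends of many paths. Draw arcs from each vertex to exactly $d$ of its neighbours. Select each vertex with probability $d^{-1/2}$, and add all vertices with no selected neighbour. Each vertex belongs to the resulting dominating set with probability $o(1)$. So there is a dominating set $W_0$ of size $o(n)$ that receives $o(dn)$ arcs. Extend it to a connected set $W$ with $|W|\le3|W_0|$, by repeatedly joining two components with a path of length at most three.

\begin{claim}\label{clm:mark}
Let $P$ be the vertex set of $k$ disjoint paths. If $r$ vertices of $P\setminus W_0$ have pairwise disjoint sets of $D$ neighbours outside $W\cup P$, then $(D+1)^r\le n^{2k}\ti(G)$.
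\end{claim}

\begin{poc}
Fix a spanning tree of the connected graph $G[W\cup P]$ containing the paths. To each of the $r$ vertices attach between $0$ and $D$ of its chosen neighbours as leaves. Attach all other vertices as leaves at $W_0$. Once the ends of the paths are marked in order, the degrees along the paths determine the $r$ numbers.
\end{poc}

Form $Y\subseteq V(G)\setminus W$ by taking each vertex with probability $\eps$. Call a vertex \emph{rich} if it lies outside $Y\cup W_0$ and receives at least $\eps^2d/2$ arcs from $Y$. At most $(\eps+o(1))dn$ arcs have a head that lies in $W_0$ or receives fewer than $\eps d$ arcs from outside $W$. Every other arc has a rich head and a tail outside $Y$ with probability at least $1-2\eps-o(1)$. Fix $Y$ so that at least $(1-4\eps)dn$ arcs have this property, and let $H\subseteq G-Y$ be the graph they form.

Take a maximal family of disjoint paths of order $\ell=2\lceil\eps d\rceil$ in $H$. Let $k$ be their number and $P$ their vertex set. Every edge of $H$ has a rich end, so $P$ contains at least $\eps dk$ rich vertices. Keep $\lceil\eps^2d/2\rceil$ arcs from $Y$ to each of them. This gives a bipartite graph of maximum degree at most $d$, which has a matching of size at least $\eps^3dk/2$. Claim~\ref{clm:mark} with $D=1$ gives $2^{\eps^3dk/2}\le n^{2k}\lambda^{2d}$. Since $\log n=o(d)$, it follows that
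\[
 k=O(\log\lambda),\qquad|P|=O(d\log\lambda)=o(n),\qquad n^{2k}=\lambda^{o(d)}.
\]

The graph $H-P$ has no path of order $\ell$, so it has at most $\ell n/2$ edges by the Erd\H os--Gallai theorem. These account for at most $3\eps dn$ arcs. Only $o(dn)$ arcs start in $W\cup P$. Hence the rich vertices of $P$ receive at least $(1-8\eps)dn$ arcs from outside $W\cup P$. Let $S$ consist of those receiving at least $d\lambda^{1-\eps}$ such arcs. The others receive at most $|P|d\lambda^{1-\eps}=o(dn)$ in total, so $S$ has the required degree sum.

If $|S|>(1+2\eps)d$, we can greedily give $\lceil(1+2\eps)d\rceil$ vertices of $S$ disjoint sets of $\lfloor\lambda^{1-\eps}/2\rfloor$ neighbours outside $W\cup P$. Since $(1-\eps)(1+2\eps)>1$, Claim~\ref{clm:mark} then contradicts~\eqref{eq:crude}.

\subsubsection{Case 2: $d=O(\log n)$}
Now factors $n^{o(1)}$ are harmless. Let $T$ be a DFS tree. By Lemma~\ref{lem:path} and~\eqref{eq:crude}, its height is $O(\log^8n)$. In this case, a leaf means a childless vertex.

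\begin{claim}\label{clm:nonleaves}
The tree $T$ has at most $n^{0.6}$ nonleaves.
\end{claim}

\begin{poc}
Call a nonleaf a \emph{twig} if all its children are leaves. Every nonleaf lies on a path from the root to a twig. Select $m$ twigs, at least half of all twigs, so that the parent of a selected twig has either only one child or an unselected child. It suffices to show that $m\le n^{1/2+o(1)}$.

For each selected twig $w$, with parent $p$, fix a child $y$. This child has at least $d-2$ neighbours $z$ strictly above $p$. For each such $z$ there are two moves: replace $wy$ by $zy$, or replace $pw$ by $zy$. Make one move at every selected twig. In the resulting spanning tree, record the number of leaves and the number of nonleaves at each depth.

All vertices strictly above $p$ remain nonleaves. The vertex $p$ can become a leaf only if $w$ is its only child, and then this depends only on the move at $w$. So the record is a fixed vector plus one contribution from each selected twig.

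Moves of the first kind at $w$ have equal nonleaf counts, and their differences span at least $d-3$ dimensions. For moves of the second kind, the nonleaf counts are a fixed vector plus distinct shifts of a nonzero vector. Their differences span at least $d-3$ further dimensions. Lemma~\ref{lem:sum} gives
\[
 \binom{m+2d-6}{2d-6}\le n\ti(G)\le n^{(1+o(1))d},
\]
and hence $m\le n^{1/2+o(1)}$.
\end{poc}

Draw arcs from each leaf of $T$ to all its neighbours in $G$ except the highest one. There are at least $(1-o(1))dn$ arcs, and they all end at nonleaves.

\begin{claim}\label{clm:popular}
For fixed $\beta\in(0,1)$, at most $(1/\beta+o(1))d$ vertices receive at least $n^\beta$ arcs.
\end{claim}

\begin{poc}
Let $x_1,\dots,x_r$ be such vertices, where $r\le2d/\beta$. Since the height is $n^{o(1)}$, some $n^{\beta-o(1)}$ leaves sending arcs to $x_i$ have the same highest neighbour $x_i'$. This is a proper ancestor of $x_i$. As $r=n^{o(1)}$, we can choose pairwise disjoint sets of $D=n^{\beta-o(1)}$ such leaves. Divide the $i$th set between the parents $x_i$ and $x_i'$.

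The vectors $e_{x_i}-e_{x_i'}$ are linearly independent, so we get $(D+1)^r$ degree vectors. At most $2r$ coordinates vary. Hence each degree multiset arises from at most $(2r)!=n^{o(r)}$ of these vectors. Thus $\ti(G)\ge n^{(\beta-o(1))r}$, and the claim follows from~\eqref{eq:crude}.
\end{poc}

Let $S$ be the set of vertices receiving at least $n^{1-\eps}$ arcs. Then $|S|\le(1+2\eps)d$. By Claim~\ref{clm:nonleaves} and Claim~\ref{clm:popular} with $\beta=0.3$, the other vertices receive at most $n^{0.9}+4dn^{1-\eps}=o(dn)$ arcs. This proves Proposition~\ref{prop:findhubs}.\qed

\subsection{Proof of Theorem~\ref{thm:stability}}

Take $S$ from Proposition~\ref{prop:findhubs}, and put $j=\max(d-|S|,0)=o(d)$. Let $R$ be the set of vertices outside $S$ with fewer than $d/2$ neighbours in $S$. Then $|R|=o(n)$. Among the edges of $G-S$ with an end outside $R$, take a matching $M$ that is maximal subject to $|M|\le d\sqrt\lambda$. Put $Z=V(M)$.

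For each component of $G[R\cup Z]$ with no edge to $S$, add one outside neighbour to $R\cup Z$. The resulting set $U$ has size $o(n)$, and every component of $G[U]$ has an edge to $S$. By Lemma~\ref{lem:hubs} and Proposition~\ref{prop:sparse}(i), any family $\cF$ of $S$-rooted forests of order $o(n)$ that contain $U$ and have distinct profiles satisfies
\begin{equation}\label{eq:profiles}
 |\cF|\le e^{o(d)}\lambda^j.
\end{equation}

We build such forests from disjoint \emph{seeds}, each an edge of $M$ or a vertex of $Z$. Given the seeds, fix a spanning forest of $G[S\cup U]$ in which each component contains exactly one seed or exactly one vertex of $S$, and not both. The component of an edge seed can be attached as a branch to at least $d/2$ vertices of $S$, through an end outside $R$.

\begin{claim}\label{clm:maximal}
Every edge of $G-S-Z$ has both ends in $R$.
\end{claim}

\begin{poc}
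Otherwise $|M|=\lfloor d\sqrt\lambda\rfloor$. Use all edges of $M$ as seeds. Each contributes one of at least $d/2$ unit vectors to the profile. Lemma~\ref{lem:sum} gives at least $\lambda^{d/5}$ profiles, contrary to~\eqref{eq:profiles}.
\end{poc}

Next we find stars that make up for the $j$ missing hubs.

\begin{claim}\label{clm:stars}
There are at most $3j$ disjoint stars with centres in $Z$ and leaves outside $S\cup U$, whose numbers of leaves are at most $\lceil\lambda\rceil$ and have product at least $\lambda^j$.
\end{claim}

\begin{poc}
By Claim~\ref{clm:maximal}, every vertex outside $S\cup U$ has at least $j$ neighbours in $Z$. Greedily choose up to $j$ stars with $\lceil\lambda\rceil$ leaves, and suppose that we stop after $j-i$ of them, where $i>0$. Each unused vertex of $Z$ then has at most $\lambda$ unused neighbours outside $S\cup U$.

We choose $3i$ further stars with $\lceil\sqrt\lambda/8\rceil$ leaves. At each step only $o(n)$ vertices have been used, so at least $in/2-3i\lambda\ge n/4$ edges are still available. Since $|Z|\le2d\sqrt\lambda$, a suitable centre exists. Finally, $(\sqrt\lambda/8)^3\ge\lambda$.
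\end{poc}

Use the centres of these stars as seeds. For a star with leaves $y_1,\dots,y_D$, add $y_1,\dots,y_i$ to the component of the centre, for some $1\le i\le D$, and attach it to $S$ through $y_1$. This gives at least $Dd/2$ pairs (attachment vertex, rooted type).

If $k$ branches vary independently and have $q_1,\dots,q_k$ such pairs, then there are at least $q_1\cdots q_k/k!$ profiles. Add as many edges of $M$ avoiding the centres as possible, keeping the total number $k$ of seeds at most $d/4$. We obtain at least $\lambda^j(d/2)^k/k!\ge2^k\lambda^j$ profiles. By~\eqref{eq:profiles}, $k=o(d)$. Hence $|Z|=o(d)$.

It remains to show that $R\subseteq Z$. Otherwise let $Q$ be a component of $G[R\setminus Z]$. Claim~\ref{clm:maximal} gives $\delta(Q)\ge d/2-|Z|\ge d/3$. Use only the star centres as seeds, and choose the fixed forest to contain a spanning tree of $Q$. This is possible by first contracting $Q$.

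Consider the fringe subtree at the highest vertex of $Q$. By Lemma~\ref{lem:decorated}, changing the tree on $Q$ gives it at least $2^{\lfloor d/6\rfloor}$ rooted types. Changing the type of a fringe subtree changes the type of its branch: cancel the unchanged subtrees at each ancestor in turn. If that branch contains a star, its order still determines how many star leaves were used. So the product $q_1\cdots q_k$ gains a factor $2^{\lfloor d/6\rfloor}$, and the number of varying branches grows by at most one. This gives at least $2^{\lfloor d/6\rfloor}\lambda^j/d$ profiles, contrary to~\eqref{eq:profiles}.

Thus $R\subseteq Z$, and $S\cup Z$ is a vertex cover by Claim~\ref{clm:maximal}.\qed

\subsection{Proof of Proposition~\ref{prop:densestab}}

We need two lemmas. The first is a stability form of a tiling argument, in the spirit of Koml\'os~\cite{komlos}.

\begin{lemma}\label{lem:tiling}
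For $0<\beta\le1/2$ and $0<\sigma<\gamma$ there is $c>0$ such that every graph of large order $n$ and minimum degree at least $(\gamma-o(1))n$ has one of the following.
\begin{enumerate}
\item A set of at least $(\gamma-\sigma)(1-\beta)n/\beta$ vertices spanning at most $\sigma n^2$ edges.
\item Disjoint sets $X_1,Y_1,X_2,Y_2,\dots$ of size at least $cn$, covering all but $\sigma n$ vertices, with $|X_i|=\beta|X_i\cup Y_i|+O(1)$. Between any subsets of $X_i$ and $Y_i$ of relative size at least $\sigma$, there is a bipartite subgraph of minimum degree at least $cn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Szemer\'edi's regularity lemma with a parameter much smaller than $\beta\sigma^2$. Join two clusters if they form a regular pair of density at least $\sigma/4$. In the degree form of the lemma~\cite{ks}, this reduced graph on $k$ clusters has minimum degree at least $(\gamma-\sigma/2)k$. If it has an independent set $I$ with $\beta|I|>(1-\beta)|N(I)|$, then the clusters in $I$ give (i).

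Otherwise there are weights $w(u,v)\ge0$ on its ordered edges such that
\[
 \sum_v\bigl(\beta w(u,v)+(1-\beta)w(v,u)\bigr)=1\qquad\text{for every }u.
\]
Indeed, if not, Farkas' lemma gives reals $y_u$ with negative sum and $\beta y_u+(1-\beta)y_v\ge0$ on all ordered edges. For $x>0$, the set $I_x=\{v:y_v<-x\}$ is independent, and its neighbours $u$ satisfy $y_u>(1-\beta)x/\beta$. Integrating $|I_x|\le(1-\beta)|N(I_x)|/\beta$ over $x>0$ gives $\sum_uy_u\ge0$, a contradiction.

Take a basic solution, which has at most $k$ nonzero weights, and discard the weights below $\sigma/2$. For each remaining ordered edge, take a proportion $\beta w(u,v)$ of cluster $u$ and a proportion $(1-\beta)w(u,v)$ of cluster $v$, all disjoint. By regularity, subsets as in (ii) have $\Omega(n^2)$ edges between them. They therefore contain a subgraph of minimum degree $\Omega(n)$.
\end{proof}

Call an $n$-vertex graph \emph{$\eta$-dense} if, for any two sets $X,Y$ of size at least $(1/2-\eta)n$, at least $\eta n^2$ pairs in $X\times Y$ are adjacent. Csaba~\cite{csaba} proved a stability theorem for bounded-degree spanning trees in non-extremal graphs of minimum degree close to $n/2$. Typical trees have unbounded degree, and we need a prescribed root, so we prove the version required here. The last step is an absorption by switching leaves, as in~\cite{bhkmpp}.

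\begin{lemma}\label{lem:nonextremal}
Fix $\eta>0$. If $G$ is $\eta$-dense of order $n$, $\delta(G)\ge(1/2-o(1))n$ and $v_0\in V(G)$, then almost all rooted trees of order $n$ embed in $G$ with their root at $v_0$.
\end{lemma}

\begin{proof}
Let $T$ and $\eps$ be as in Lemma~\ref{lem:rooted}. We may assume that $\eta$ is small. Choose constants $\sigma\ll\zeta\ll\eps,\eta$. A \emph{link} for a pair $(p,v)$ is an ordered edge $(w,x)$ with $w\in N(p)$ and $x\in N(v)$. Every pair has at least $\eta n^2$ links.

Select each ordered edge with probability $\zeta/n$. The expected number of intersecting pairs is $O(\zeta^2n)$. Delete these pairs and any edge at $v_0$. By the Chernoff and Markov inequalities, we can obtain a matching $M$ of at most $2\zeta n$ ordered edges that contains at least $\eta\zeta n/4$ links for every pair. Next select each vertex outside $V(M)\cup\{v_0\}$ with probability $\sigma$. By the bounded differences inequality, we can obtain a set $W$ of at most $2\sigma n$ vertices that contains $\Omega(n^2)$ links for every pair.

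The \emph{trunk} of $T$ consists of the vertices whose fringe subtree has order greater than $n^{3/4}$. It has at most $n^{1/4}$ childless vertices, and hence order $O(n^{11/12})$. Call the components left by deleting it \emph{pieces}. The roots of the pieces and their children number $o(n)$.

\smallskip\noindent\emph{Step 1: cover $M$.}
Take pieces in decreasing order of their density of four-vertex fringe paths until they contain $|M|$ such paths. Their total order is $O(\zeta n/\eps)$. Embed the trunk and these pieces greedily from $v_0$, omitting $|M|$ of the paths and avoiding $V(M)\cup W$. Assign the omitted paths to the edges of $M$. For a path with parent at $p$ and assigned edge $(w,x)$, choose an unused link $(w',x')$ for $(p,x)$ outside $V(M)\cup W$, and embed the path as $w'x'xw$. Now each $(w,x)\in M$ carries a leaf of $T$ at $w$ and its parent at $x$.

\smallskip\noindent\emph{Step 2: embed almost everything.}
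Set aside $\lceil20\sigma n\rceil$ leaves of the other pieces, chosen as ends of fringe paths. Apply Lemma~\ref{lem:tiling} to the unused vertices outside $W$, with $\beta=1/2$ and $\gamma=(1-\eta)/2$. Alternative (i) contradicts $\eta$-density, so we get pairs $(X_i,Y_i)$. We embed the pieces one at a time, keeping the numbers of used vertices in $X_i$ and $Y_i$ within $n^{3/4}$ of each other.

The pairs always contain at least $17\sigma n$ unused vertices. So the unused part of some pair contains a bipartite graph $H$ of minimum degree $\Omega(n)$. Let $L$ be either side of $H$, and let the next piece have its parent at $p$. There are $\Omega(n^3)$ triples $(w,x,v)$ in which $v\in L$ and $(w,x)$ is an unused link for $(p,v)$ in $W$. Hence some unused $w\in W\cap N(p)$ has $\Omega(n)$ unused neighbours in $W$, each with $\Omega(n)$ neighbours in $L$. Put the root of the piece at $w$, its children at such neighbours, and its grandchildren in $L$. Continue greedily in $H$. The choice of $L$ decides which of $X_i,Y_i$ receives more vertices, so the balance can be maintained.

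\smallskip\noindent\emph{Step 3: add the last leaves.}
Take a leaf that was set aside, with parent at $p$, and an unused vertex $v$. Choose a link $(w,x)\in M$ for $(p,v)$ not yet used in this step. Move the leaf at $w$ to $v$, and put the new leaf at $w$. Since $\sigma\ll\eta\zeta$, this can be repeated until $T$ is embedded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:densestab}]
Suppose first that $\gamma<1/2$. Fix a rational $\beta\in(\gamma,1/2)$ and a sufficiently small $\sigma$. We rule out alternative (ii) of Lemma~\ref{lem:tiling}; the result follows on letting $\beta\to\gamma$ and $\sigma\to0$.

Choose $\ell\sim\sqrt n$ with $\beta\ell$ an integer. Any $\lfloor(1-2\sigma)|X_i\cup Y_i|/\ell\rfloor$ trees from $\cT(\beta\ell,\ell)$ embed greedily and disjointly in $(X_i,Y_i)$, with black vertices in $X_i$. Thus every sequence of $N=\lceil(1-4\sigma)n/\ell\rceil$ such trees embeds disjointly in $G$. Extend their union to a spanning tree by adding at most $5\sigma n$ edges. To recover the sequence from the type, it is enough to specify these edges and order the $N$ trees. Therefore
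\[
 \log\ti(G)\ge\bigl((1-4\sigma)h(\beta)-O(\sigma\log(1/\sigma))-o(1)\bigr)n.
\]
Since $h(\beta)>h(\gamma)$, this contradicts the hypothesis.

Now let $\gamma=1/2$. By Corollary~\ref{cor:ratio} and~\eqref{eq:pip},
\begin{equation}\label{eq:budget}
 \ti(G)<1.2\alpha^nn^{-3},\qquad\text{and}\qquad\ti(G)<0.6\alpha^nn^{-3}\ \text{ if $n$ is even}.
\end{equation}
If $G$ were $\eta$-dense for a fixed $\eta$, Lemma~\ref{lem:nonextremal} would give $\ti(G)\ge(1-o(1))r_n/n$, contrary to~\eqref{eq:budget}. So there are sets $X,Y$ of size $(1/2-o(1))n$ with $o(n^2)$ adjacent pairs. Suppose that $|X\cap Y|=\Omega(n)$ along a subsequence. Then some vertex of $X\cap Y$ has $o(n)$ neighbours in $X\cup Y$, so $|X\cup Y|\le(1/2+o(1))n$. Hence $X$ spans $o(n^2)$ edges, as required.

It remains to exclude $|X\cap Y|=o(n)$. In this case only $o(n^2)$ edges leave $X$, so both $X$ and its complement induce almost complete graphs. After moving $o(n)$ vertices to the side containing more of their neighbours, we get a partition $V_1\cup V_2$ with $\delta(G[V_i])\ge(1/4-o(1))n$. The parts have orders $n_1\le n_2$, both $(1/2+o(1))n$. Apply Lemma~\ref{lem:nonextremal} to each part, with the roots at the ends of an edge between the parts. Almost all of the
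\[
 r_{n_1}r_{n_2}=(8\Cr^2+o(1))\alpha^nn^{-3}
\]
pairs $(T_1,T_2)$ of rooted trees then give spanning trees of $G$. If $n_1=n_2$, each type comes from at most two pairs. Since $4\Cr^2>0.77$, this contradicts~\eqref{eq:budget}.

Let $n_1<n_2$. Two different edges of a tree that each split off exactly $n_1$ vertices split off disjoint sets. So each type comes from at most two pairs, and if it comes from two, then in both of them $T_2$ has a fringe subtree of order $n_1$. By Lemma~\ref{lem:rooted}, at most $\alpha^{n_2-n_1-1}r_{n_1}=(1/\alpha+o(1))r_{n_2}$ trees $T_2$ have such a subtree. Hence
\[
 \ti(G)\ge\Bigl(8\Cr^2\Bigl(1-\frac1{2\alpha}\Bigr)-o(1)\Bigr)\alpha^nn^{-3}>1.28\alpha^nn^{-3},
\]
again contrary to~\eqref{eq:budget}.
\end{proof}

\section{The extremal comparison}\label{sec:extremal}

We now treat the graphs produced by stability. In both propositions, $G\not\cong K_{d,n-d}$ is a connected $n$-vertex graph with $\delta(G)\ge d$, where $d\le n/2$ and $n$ is large.

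\begin{proposition}\label{prop:sparsegap}
Suppose that $d\to\infty$, $d=o(n)$, and $G$ has a vertex cover of size $(1+o(1))d$. Then $\ti(G)>\ti(K_{d,n-d})$.
\end{proposition}

\begin{proposition}\label{prop:densegap}
Suppose that $d/n\to\gamma>0$ and some set of $(1-\gamma-o(1))n$ vertices spans $o(n^2)$ edges. Then either $\ti(G)>\ti(K_{d,n-d})$, or else $\gamma=1/2$, $n$ is even, $d<n/2$ and $\ti(G)\ge(1-n^{-2})\tau_n^*$.
\end{proposition}

One case is immediate. If $G$ has a vertex cover of size $d$, then it contains $K_{d,n-d}$ and an edge inside the cover. Using this edge as a pendant edge gives a spanning tree with classes of sizes $d-1$ and $n-d+1$, which is a new type. So we assume in both proofs that \emph{$G$ has no vertex cover of size at most $d$}.

\subsection{An embedding lemma}

An edge inside one side of an almost bipartite graph lets us change the class sizes of a spanning tree. To use such edges, define a \emph{$q$-tail} in a coloured tree to consist of a path $pyzvw$, with $p$ black and $y,z,v$ of degree two, together with the other neighbours of $w$. These must be exactly $q$ leaves. Again $p$ is the anchor and the rest is the body.

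\begin{lemma}\label{lem:embed}
Fix $\eps>0$ and $q\ge0$. Let $H$ be a graph of order $m$ with vertex partition $A\cup B$, and let $M$ be a matching of $u$ edges in $H[B]$. Put $a=|A|+(1-q)u$ and $\mu=m/a$. Suppose that $a\to\infty$ and that a set $E\supseteq V(M)$ of $o(a)$ vertices satisfies the following.
\begin{enumerate}
\item Each vertex of $A\setminus E$ has $o(m)$ non-neighbours in $B$, and each vertex of $B\setminus E$ has $o(a)$ non-neighbours in $A$.
\item Each vertex of $B\cap E$ has at least $\eps a$ neighbours in $A$.
\item The vertices of $A\cap E$ have pairwise disjoint sets of $\lfloor2\mu\rfloor+1$ neighbours in $B\setminus E$.
\end{enumerate}
Then $H$ contains every $T\in\cT(a,m)$ that has at least $\eps a$ slots and, if $u>0$, at least $\eps a$ $q$-tails, all pairwise disjoint.
\end{lemma}

\begin{proof}
First cover $E$ by disjoint small trees, called \emph{kits}. For $z\in A\cap E$, take the star given by (iii). For $v\in(B\cap E)\setminus V(M)$, take a star with centre in $A\setminus E$ whose leaves are $v$ and $\lfloor2\mu\rfloor$ vertices of $B\setminus E$. In each star, choose a leaf $y\notin E$. For $vw\in M$, take a path $yzvw$ with $y\in B\setminus E$ and $z\in A\setminus E$, together with $q$ neighbours of $w$ in $A\setminus E$. The kits can be chosen greedily, and they use $o(a)$ vertices of $A$ and $o(m)$ vertices of $B$.

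Delete from $T$ the bodies of the given slots and tails. Embed the remaining tree greedily outside the kits, with black vertices in $A$ and white vertices in $B$. The slot bodies contain at least $\eps a$ black and $\eps m$ white vertices, so (i) always supplies an unused neighbour.

The vertex $y$ of each kit is adjacent to all but $o(a)$ anchors. Hence we can assign distinct slots to the stars and distinct tails to the other kits, so that each $y$ is adjacent to the assigned anchor. Embed these bodies in their kits, covering $E$, and release the unused kit vertices. Embed the remaining tails greedily, respecting colours.

So far, exactly $u$ black vertices have gone to $B$ and exactly $qu$ white vertices to $A$. By the definition of $a$, the unused vertices of $A$ are as many as the remaining slots, of which there are at least $\eps a/2$. Place the vertices $z$ of these slots on them arbitrarily. Place the vertices $y$ on distinct common neighbours of $z$ and the anchor.

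There remain $N\ge\eps m/2$ leaves and $N$ unused vertices of $B$. Each leaf can go to all but $o(m)$ of these vertices. Each vertex can receive all but $2\mu\cdot o(a)=o(m)$ of the leaves. Hall's theorem completes the embedding.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sparsegap}}

Let $I$ be the complement of the vertex cover. Each vertex of $I$ misses only $o(d)$ vertices of the cover. So the cover splits as $S\cup Z$, where $|Z|=o(d)$ and each vertex of $S$ has degree $n-o(n)$. Each $v\in Z$ with fewer than $d/2$ neighbours in $S$ has at least $d/3$ neighbours in $I$. Choose distinct neighbours $v'\in I$ for these vertices.

Take a maximal family of disjoint stars with centres in $Z$, each with $\lceil3\lambda\rceil$ leaves in $I$ and avoiding the vertices $v'$. Let $A$ consist of $S$ and the centres, and put $a=|A|$. The stars contain $o(n)$ vertices. By maximality, only $o(n)$ vertices of $I$ have a neighbour in $Z\setminus A$. Some vertex therefore has all its neighbours in $A$, so $a\ge d$.

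Let $M$ consist of the edges $vv'$ with $v\notin A$. If there are none and $a=d$, let $M$ instead be a single edge of $G-A$; one exists because $A$ is not a vertex cover. Put $u=|M|=o(d)$. In either case $a+u>d$, and each edge of $M$ has an end with at least $d/2$ neighbours in $S$.

Apply Lemma~\ref{lem:embed} to $G-V(M)$, with the empty matching and $E=Z\setminus V(M)$. The stars give its third condition. By Proposition~\ref{prop:sparse}, almost all $T\in\cT(a,n-2u)$ embed with black class $A$ and have the orbit property in part (iii) of that proposition.

Fix such an embedded tree, and attach each edge of $M$ as a pendant path at a vertex of $S$. For each edge, the available attachment vertices meet at least $d/2-0.001a\ge a/3$ orbits of $T$. This gives at least $(a/3)^u/u!$ multisets of orbits. The resulting tree lies in $\cT(a+u,n)$ and has at most $0.001a+u\le0.002a$ black leaves. Marking the $u$ new black leaves recovers $T$ and the multiset, and there are at most $(0.002a)^u/u!$ ways to mark them. Using Proposition~\ref{prop:sparse}(iv), we obtain
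\[
 \ti(G)\ge(1-o(1))100^u\,t(a,n-2u)\ge(1-o(1))25^u\,t(a,n).
\]
The same count, with one pendant path attached at any black vertex, shows that $t(a'+1,n)\ge20\,t(a',n)$ for $d\le a'<a$. Hence $\ti(G)\ge(1-o(1))20^{a+u-d}\,t(d,n)>t(d,n)$.\qed

\subsection{Proof of Proposition~\ref{prop:densegap}}

By the minimum degree condition, only $o(n^2)$ edges are missing between the sparse set and its complement. So, outside a set $E$ of size $o(n)$, every vertex misses only $o(n)$ vertices of the other side. Place each vertex of $E$ opposite a side containing at least $d/2$ of its neighbours. Name the resulting parts $A$ and $B$ so that $|A|\le|B|$. Then $|A|=d+o(n)$, and every vertex has at least $d/3$ neighbours in the other part.

The parameter $\mu$ in Lemma~\ref{lem:embed} is now bounded. So the conditions of that lemma hold for any matching of $u=o(n)$ edges in $G[B]$, once its vertices are added to $E$. Proposition~\ref{prop:dense}(ii) supplies linearly many disjoint slots and linearly many disjoint $q$-tails. These have bounded order, so we can keep linearly many of each, all disjoint. Thus
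\begin{equation}\label{eq:contains}
 \text{$G$ contains all but a proportion $e^{-\Omega(n)}$ of }\cT\bigl(|A|+(1-q)u,\,n\bigr).
\end{equation}

Suppose that $|A|>d$, and take $u=0$. If $|A|<n/2$, then~\eqref{eq:ratio} gives $\ti(G)>t(d,n)$. If $|A|=n/2$, we get the second outcome of the proposition.

Suppose instead that $|A|=d-i$ with $i\ge0$. If $i\ge1$, then $G[B]$ has minimum degree at least $i$ and order at least $2i$, so it has a matching of $i$ edges. Apply~\eqref{eq:contains} with $q=0$ and $u\in\{i,i-1\}$. If $i=0$, then $G[B]$ has an edge, since $A$ is not a vertex cover. Apply~\eqref{eq:contains} with $q=2$ and $u\in\{0,1\}$.

In both cases, $G$ contains almost all of $\cT(d,n)$ and almost all of $\cT(d-1,n)$. The two families share no type, and $t(d-1,n)\ge c\,t(d,n)$ by~\eqref{eq:ratio}. Hence $\ti(G)\ge(1+c-o(1))\ti(K_{d,n-d})$.\qed

\section{Proof of the main theorem}\label{sec:main}

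We first combine the last two sections, and then locate the threshold for even $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that the following holds for all large $n$ and $3\le d\le n/2$. If $G\not\cong K_{d,n-d}$ is a connected $n$-vertex graph with $\delta(G)\ge d$ and $\ti(G)\le\ti(K_{d,n-d})$, then
\begin{equation}\label{eq:exception}
 n\text{ is even},\qquad n/4<d<n/2,\qquad\ti(G)\ge(1-n^{-2})\tau_n^*.
\end{equation}
Otherwise take a sequence of counterexamples with $n\to\infty$. By \cite[Theorem~1.1]{yz}, $d\to\infty$. Pass to a subsequence with $d/n\to\gamma$. If $\gamma=0$, then Theorem~\ref{thm:stability} and Proposition~\ref{prop:sparsegap} give a contradiction. If $\gamma>0$, then Propositions~\ref{prop:densestab} and~\ref{prop:densegap} do so. The extra hypothesis of Proposition~\ref{prop:densestab} holds because, for $\gamma=1/2$ and even $n$, the failure of~\eqref{eq:exception} means that $d=n/2$ or $\ti(G)<\tau_n^*$. This proves the claim. It settles part (i), and also the cases $d\le n/4$ and $d=n/2$ of part (ii).

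Let $n$ be even. By~\eqref{eq:ratio}, $t(d,n)$ increases with $d$ on $(n/4,n/2)$. Let $d'$ be the largest integer in this interval with $t(d',n)\le\tau_n^*$. Since $2e^{-2\theta^2\kappa^2}=1$, equations~\eqref{eq:pip} and~\eqref{eq:gauss} give
\[
 d'=n/2-(\kappa+o(1))\sqrt n.
\]
For $n/4<d<d'$, we have $t(d,n)\le\tau_n^*/(1+c/n)<(1-n^{-2})\tau_n^*$. So~\eqref{eq:exception} is impossible, and $K_{d,n-d}$ is the unique minimizer. For $d'<d<n/2$, the graph $K_{n/2,n/2}$ has minimum degree at least $d$ and fewer types than $K_{d,n-d}$.

Put $d_n=d'$ if $K_{d',n-d'}$ is the unique minimizer, and $d_n=d'-1$ otherwise. This gives the equivalence in (ii). For $d_n<d<n/2$, some minimizer differs from $K_{d,n-d}$, so~\eqref{eq:exception} bounds the minimum from below. The graph $K_{n/2,n/2}$ bounds it from above.
\end{proof}

\end{document}
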